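\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,{\textnormal d}}
\newcommand{\ii}{{\textnormal i}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\mm}{{\mathcal M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The one-dimensional trap model and a planar oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling limit of Bouchaud's trap model on the integers is the Fontes--Isopi--Newman (FIN) diffusion. Its annealed density, called the diffusion front, has so far been described only by bounds, approximations and simulations. We find this density for every tail index $\alpha\in(0,1)$. It is a series of Wright functions, scaled by the radial eigenvalues of $-\Delta+4^{-\alpha}|y|^{2\alpha}$ in the plane. We also find the joint law of the position and the depth of the occupied trap. The Mellin transform of the depth and the variance of the position are given by one series of ratios of gamma functions. As applications we obtain the exact asymptotics of the front, a formula for the subaging function, and the constants in both power laws of the aging function.
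\end{abstract}


\section{Introduction}

Bouchaud's trap model is a basic example of slow dynamics in a disordered medium. In one dimension it is the random walk $X$ which starts at zero and jumps from a site $i\in\mathbb Z$ to each neighbour at rate $1/\tau_i$. The depths $\tau_i$ are positive and i.i.d., with $\Prob(\tau_0>u)\sim u^{-\alpha}/\Gamma(1-\alpha)$ for some $\alpha\in(0,1)$. Throughout the paper we write
\[
\nu:=\frac{1}{1+\alpha},\qquad \beta:=\frac{\alpha}{1+\alpha}=1-\nu,\qquad \gamma:=\frac{1-\alpha}{1+\alpha}=\nu-\beta .
\]
Fontes, Isopi and Newman \cite{FIN} proved that $t^{-\beta}X_t$ converges in law to $Z_1$, where $Z$ is constructed as follows. Let $\rho=\sum_i v_i\delta_{x_i}$, where the points $(x_i,v_i)$ form a Poisson process on $\R\times(0,\infty)$ with intensity $\dd x\,\Lambda(\dd v)$, and
\[
\Lambda(\dd v):=\frac{\alpha}{\Gamma(1-\alpha)}\,v^{-1-\alpha}\dd v .
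\]
Given $\rho$, the {\it FIN diffusion} $Z$ starts at zero and has generator $\frac{\dd}{\dd\rho}\frac{\dd}{\dd x}$. (The process in \cite{FIN} is $Z_{t/c}$, in the environment $c\rho/2$, where $c=2\Gamma(1-\alpha)^{1/\alpha}$.) At a fixed time $t>0$ the process sits at an atom of $\rho$, and we call $D_t:=\rho(\{Z_t\})$ the depth of the occupied trap. The symbols $\Prob$ and $\E$ include averaging over $\rho$. Under $\Prob$ the process $Z$ is self-similar, and
\begin{equation}\label{scaling}
(Z_t,D_t)\stackrel{d}{=}(t^{\beta}Z_1,\;t^{\nu}D_1).
\end{equation}
Our problem is to find the law of $(Z_1,D_1)$.

The density $f$ of $Z_1$ is the {\it diffusion front}. It takes the place of the Gaussian density in the central limit theorem for $X$. The variable $D_1$ enters through the study of aging, which is the main reason for the interest in this model. By \cite{FIN,BC}, the probability that $X_{t+\theta t}=X_t$ and the probability that $X$ does not move during $[t,t+\theta t^{\nu}/2]$ converge, as $t\to\infty$, to the {\it aging} and {\it subaging} functions
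\begin{equation}\label{def_R_Pi}
R(\theta):=\Prob(Z_{1+\theta}=Z_1),\qquad \Pi(\theta):=\E\big[e^{-\theta/D_1}\big].
\end{equation}

We summarize what is known about these objects. Bertin and Bouchaud \cite{BB} pointed out that the function $f$ was unknown. From an approximate calculation they predicted that
\begin{equation}\label{BB_prediction}
f(x)\approx f_\infty |x|^{(\alpha-1)/2}e^{-b|x|^{1+\alpha}}\quad (|x|\to\infty),\qquad f(x)\approx f_0-f_1|x|^{\alpha}\quad (x\to0),
\end{equation}
and they also predicted power laws for $R$ and $\Pi$. Monthus \cite{Monthus} treated the limit $\alpha\to0$ by a renormalization method. Burov and Barkai \cite{BuBa} expressed $f$ through an auxiliary density, which they obtained analytically for $\alpha$ near $0$ or $1$ and by simulation otherwise. On the rigorous side, \v{C}ern\'y \cite{Cerny} studied the short and long time behaviour of the two aging functions. Sub-Gaussian bounds with non-matching constants were proved in \cite{Cerny,Cabezas}, and heat kernel estimates in \cite{CHK}. Exact results are available for the averaged Green function on the diagonal \cite{BSW,ABSO}. For the related chain with random bond rates, the mean square displacement was calculated by replica and transfer matrix methods \cite{SK,vPvB}. We are not aware of any $\alpha\in(0,1)$ for which the law of $Z_1$ or of $D_1$ has been identified.

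We determine the joint law for all $\alpha\in(0,1)$, see Theorem \ref{thm_main}. It follows that the first form in \eqref{BB_prediction} is correct, with constants that we identify, and that the second is not: the cusp at the origin is linear. The proof has two parts. First, we average the Green function over $\rho$ by means of the Pitman--Yor formula for squared Bessel processes \cite{PY}. This is a rigorous counterpart of the transfer operator calculations in \cite{SK,vPvB}. Squared Bessel processes were used for estimates of $Z$ in \cite{Cabezas}, and eigenfunction expansions of a similar kind appear for self-interacting processes in \cite{HHK,DT}. Second, we derive a difference equation for the Mellin transform that governs $D_1$. We solve it by the verification technique developed for exponential functionals of L\'evy processes in \cite{KP,HK}.

Section \ref{section_SL} deals with the random Sturm--Liouville equation associated with $Z$. The law of $(Z_1,D_1)$ is derived in section \ref{section_law}. Section \ref{section_applications} contains the applications to the diffusion front and to aging.


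\section{A Sturm--Liouville equation with a stable coefficient}\label{section_SL}

Let $\psi$ be the unique bounded continuous function on $\R$ such that
\begin{equation}\label{def_psi}
\psi(0)=1,\qquad \psi''=\psi\rho \quad\textnormal{on } \R\setminus\{0\},
\end{equation}
in the sense of distributions. On each half-line it is positive, convex and decreasing in $|x|$. We set
\[
m^{\pm}:=\mp\psi'(0\pm),\qquad A^{\pm}:=\int_0^\infty\psi(\pm x)\dd x,\qquad M:=m^++m^-,\qquad A:=A^++A^- .
\]
The processes $(\psi(x))_{x\ge0}$ and $(\psi(-x))_{x\ge 0}$ are independent and have the same law. We will describe this law with the help of one function and one operator.

The function is
\begin{equation}\label{def_phi}
\varphi(p):=\frac{2}{\Gamma(\nu)}\,w^{\nu/2}K_\nu(2\sqrt w),\qquad w=w(p):=\nu^2p^{1+\alpha},
\end{equation}
where $K_\nu$ is the Macdonald function. Bessel's equation and the expansion of $K_\nu$ at zero give
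\begin{equation}\label{phi_ode}
\varphi''=p^{\alpha-1}\varphi,\qquad \varphi(0)=1,\qquad -\varphi'(0)=\kappa:=\nu^{2\nu-1}\frac{\Gamma(\beta)}{\Gamma(\nu)} .
\end{equation}
The function $\varphi$ is positive, and it decays exponentially at infinity together with its derivatives. We will also need formula 6.576.4 of \cite{GR}, in the form
\begin{equation}\label{KK}
\int_0^\infty w^{z-1}K_a(2\sqrt w)K_b(2\sqrt w)\dd w=\frac{1}{4\Gamma(2z)}\prod_{\pm,\pm}\Gamma\Big(z\pm\frac a2\pm\frac b2\Big),
\end{equation}
where $a,b\ge 0$, $\re(z)>(a+b)/2$, and the product runs over all four choices of signs.

The operator is $Hu=-(pu')'+p^\alpha u$. More precisely, $H$ is the self-adjoint operator in $L^2((0,\infty),\dd p)$ associated with the form
\[
Q(u,v):=\int_0^\infty\big(p\,u'v'+p^\alpha uv\big)\dd p ,
\]
whose domain consists of the locally absolutely continuous $u\in L^2$ with $Q(u,u)<\infty$. The substitution $p=|y|^2/4$ turns $H$ into the restriction of $-\Delta+4^{-\alpha}|y|^{2\alpha}$ to radial functions on $\R^2$. Hence $H$ has eigenvalues $0<\lambda_1<\lambda_2<\dots$ and a real orthonormal basis of eigenfunctions $u_n$, with $u_1>0$. We put
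\[
a_n:=\langle\varphi,u_n\rangle=\int_0^\infty\varphi(p)u_n(p)\dd p .
\]

For $d\in\{0,1\}$, let $\mathbf E^d_p$ denote expectation for the diffusion $Y$ on $[0,\infty)$ with generator $p\,\partial_p^2+d\,\partial_p$ and $Y_0=p$. Thus $2Y$ is a squared Bessel process of dimension $2d$. The Feynman--Kac formula reads
\begin{equation}\label{FK}
e^{-xH}\varphi(p)=\mathbf E^1_p\Big[\exp\Big(-\int_0^xY_s^\alpha\dd s\Big)\varphi(Y_x)\Big],
\end{equation}
and we use it to define the left-hand side at every $p\ge0$. This expression lies between $0$ and $1$. The kernel of $e^{-H}$ is dominated by the planar heat kernel, so that $e^{-H}$ is bounded from $L^2$ to the bounded functions. Therefore
\begin{equation}\label{sup_bound}
0\le e^{-xH}\varphi(p)\le Ce^{-\lambda_1x},\qquad p,x\ge0 .
\end{equation}

\begin{proposition}\label{prop_average}
For all $p\ge 0$ and $x\ge0$,
\[
\E\big[e^{-pm^+}\big]=\varphi(p),\qquad \E\big[\psi(x)e^{-pm^+}\big]=e^{-xH}\varphi(p).
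\]
\end{proposition}

The law of $m^+$ goes back to the work on random chains \cite{BSW,ABSO}. We will obtain both identities from the following result of Pitman and Yor \cite{PY}, see also \cite[Theorem XI.1.7]{RY}.

\begin{lemma}\label{lemma_PY}
Let $\mu$ be a finite measure on $(0,\infty)$ with bounded support. Let $\psi_\mu$ be the positive non-increasing solution of $\psi_\mu''=\psi_\mu\mu$ with $\psi_\mu(0)=1$. Then
\[
\mathbf E^d_p\Big[\exp\Big(-\int Y_s\,\mu(\dd s)\Big)\Big]=\psi_\mu(\infty)^d\exp\big(p\,\psi_\mu'(0+)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_average}]
Fix $x>0$ and let $m_x:=-\psi'(x+)/\psi(x)$. This variable is obtained from the restriction of $\rho$ to $(x,\infty)$ in the same way as $m^+$ is obtained from the restriction to $(0,\infty)$. It thus has the law of $m^+$ and is independent of $\rho|_{(0,x]}$. For the measure $\mu=\rho|_{(0,x]}+m_x\delta_x$ we have $\psi_\mu(s)=\psi(\min(s,x))$, and Lemma \ref{lemma_PY} gives
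\[
\psi(x)^de^{-pm^+}=\mathbf E^d_p\Big[\exp\Big(-\int_{(0,x]}Y_s\,\rho(\dd s)-m_xY_x\Big)\Big].
\]
We average over $\rho$, using Fubini's theorem and $\int(1-e^{-pv})\Lambda(\dd v)=p^\alpha$. With $L(p):=\E[e^{-pm^+}]$, the result is
\begin{equation}\label{averaged}
\E\big[\psi(x)^de^{-pm^+}\big]=\mathbf E^d_p\Big[\exp\Big(-\int_0^xY_s^\alpha\dd s\Big)L(Y_x)\Big].
\end{equation}

When $d=0$, the process $Y$ is absorbed at zero at a finite time $T$. Letting $x\to\infty$ in \eqref{averaged} we get $L(p)=\mathbf E^0_p[\exp(-\int_0^TY_s^\alpha\dd s)]$. By \eqref{phi_ode} and It\^o's formula, $\varphi(Y_x)\exp(-\int_0^xY^\alpha_s\dd s)$ is a bounded martingale when $d=0$, so the same expectation equals $\varphi(p)$. Hence $L=\varphi$. The second identity now follows from \eqref{FK} and \eqref{averaged} with $d=1$.
\end{proof}

Integrating the second identity in $x$, we obtain the function
\begin{equation}\label{def_chi}
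\chi(p):=\E\big[A^+e^{-pm^+}\big]=H^{-1}\varphi(p).
\end{equation}
The next proposition collects the properties of $\varphi$ and $\chi$ that will be used later.

\begin{proposition}\label{prop_properties}
\mbox{}
\begin{itemize}
\item[(i)] We have $\varphi\in\Dom(H)$ and $H\varphi=-\varphi'\in\Dom(Q)$. For every bounded $u\in\Dom(Q)$,
\begin{equation}\label{H2phi}
Q(H\varphi,u)=\alpha\int_0^\infty p^{\alpha-1}\varphi(p)u(p)\dd p .
\end{equation}
\item[(ii)] The following identities hold:
\[
\sum_{n\ge1}a_n^2\lambda_n^2=\alpha\int_0^\infty p^{\alpha-1}\varphi^2\dd p=\beta\kappa,\qquad \sum_{n\ge1}a_n^2\lambda_n^3=\frac{\alpha\kappa^2}{2}.
\]
\item[(iii)] The variables $A$ and $1/M$ have finite moments of all positive orders, and $\E[M]=2\kappa$.
\item[(iv)] The function $\chi$ is smooth on $(0,\infty)$ and satisfies $(p\chi')'=p^\alpha\chi-\varphi$. Both $\chi$ and $p\chi'$ are bounded, and
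\[
\chi(0)=\nu^{2\beta}\,\frac{\Gamma(\nu)\Gamma(2\nu)^2}{\Gamma(3\nu)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{phi_ode}, both $v=\varphi$ and $v=-\varphi'$ belong to $\Dom(Q)$, and in both cases $pv'$ vanishes at zero and at infinity. For bounded $u\in\Dom(Q)$, integration by parts therefore gives $Q(v,u)=\int(p^\alpha v-(pv')')u\dd p$. The function $p^\alpha v-(pv')'$ equals $-\varphi'$ in the first case and $\alpha p^{\alpha-1}\varphi$ in the second. Since bounded functions are dense in $\Dom(Q)$, the claims follow.

(ii) Taking $u=\varphi$ in \eqref{H2phi} we find $\sum a_n^2\lambda_n^2=\|\varphi'\|^2=\alpha\int p^{\alpha-1}\varphi^2\dd p$. Integrating $(\varphi\varphi')'=(\varphi')^2+p^{\alpha-1}\varphi^2$ gives $\kappa=(1+1/\alpha)\|\varphi'\|^2$, which proves the first identity. Taking $u=-\varphi'$ we find $\sum a_n^2\lambda_n^3=-\alpha\int\varphi''\varphi'\dd p=\alpha\kappa^2/2$.

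(iii) Since $0<\psi\le1$, Minkowski's inequality bounds the $L^k$-norm of $A^+$ by $\int_0^\infty\E[\psi(x)]^{1/k}\dd x$ for $k\ge 1$. This is finite by Proposition \ref{prop_average} and \eqref{sup_bound}. The statements about $M$ follow from $\E[e^{-pM}]=\varphi(p)^2$.

(iv) The function $\chi$ is the Laplace transform of a finite measure. Hence it is smooth, $\chi$ and $p\chi'$ are bounded, and $H\chi=\varphi$ holds in the classical sense. From $ye^{-y}\le\sqrt y$ and (iii) we also get $|p\chi'(p)|\le C\sqrt p$. The function $k(p):=2\nu K_0(2\sqrt w)$ solves $(pk')'=p^\alpha k$ and decays exponentially. At zero it satisfies $k(p)\sim-\ln p$ and $pk'(p)\to-1$. Consequently
\[
\int_0^\infty k\varphi\dd p=\big[pk'\chi-kp\chi'\big]_0^\infty=\chi(0).
\]
As $\dd p=\nu^{1-2\nu}w^{\nu-1}\dd w$, the integral is evaluated by \eqref{KK} with $z=3\nu/2$, $a=0$, $b=\nu$.
\end{proof}

Our last task in this section is to compute the Mellin transform of $\varphi\chi$. Define
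\begin{equation}\label{def_h}
h(\sigma):=\frac{(4\sigma+3\nu)\,\Gamma(\sigma+3\nu)\,\Gamma(\sigma+2\nu)^2\,\Gamma(2\sigma+\nu)}{2\,\Gamma(\nu)^2\,\Gamma(\sigma+\nu+1)\,\Gamma(\sigma+1)^2\,\Gamma(2\sigma+4\nu)}
\end{equation}
and
\begin{equation}\label{def_g}
g(\sigma):=\sigma h(0)+\sum_{k\ge0}\big[(1-\sigma)h(k)+\sigma h(k+1)-h(k+\sigma)\big].
\end{equation}

\begin{theorem}\label{thm_Mellin}
The series \eqref{def_g} converges absolutely and locally uniformly in the half-plane $\re(\sigma)\ge0$. For $\re(s)>0$ and $\sigma=\nu s$,
\begin{equation}\label{Mellin_phi_chi}
\int_0^\infty p^{s-1}\varphi(p)\chi(p)\dd p=\nu^{1+2\beta-2\sigma}\,\frac{\Gamma(\sigma)^2\,\Gamma(\sigma+\nu)^2}{\Gamma(2\sigma+\nu)}\,g(\sigma).
\end{equation}
\end{theorem}

\begin{proof}
We begin with the series. The function $h$ is analytic for $\re(\sigma)>-\nu/2$, and by Stirling's formula it is $O((1+|\sigma|)^{3\nu-2})$ for $\re(\sigma)\ge-\nu/4$. Cauchy's estimates give $h^{(j)}(\sigma)=O((1+|\sigma|)^{3\nu-2-j})$ for $\re(\sigma)\ge0$ and $j=1,2$. By Taylor's formula at the point $k$, the $k$-th term in \eqref{def_g} is bounded by $C(1+|\sigma|)^2(1+k)^{3\nu-4}$, which is summable because $\nu<1$. Thus $g$ is continuous for $\re(\sigma)\ge0$, analytic for $\re(\sigma)>0$, and of at most quadratic growth. Writing the partial sums as $\sigma h(N)+\sum_{k<N}(h(k)-h(k+\sigma))$ and noting that $h(N+\sigma)-h(N)\to0$, we obtain
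\begin{equation}\label{g_equation}
g(\sigma+1)-g(\sigma)=h(\sigma),\qquad g(0)=0 .
\end{equation}

Next we derive a difference equation for the integral. We regard $\varphi$ and $\tilde\chi:=\nu^{-2\beta}\chi$ as functions of $w$, and denote the operator $w\frac{\dd}{\dd w}$ by a dot. The differential equations for these functions become
\[
\ddot\varphi=\nu\dot\varphi+w\varphi,\qquad \ddot{\tilde\chi}=w\tilde\chi-w^\nu\varphi .
\]
The products $F_0=\varphi\tilde\chi$, $F_1=\dot\varphi\tilde\chi$, $F_2=\varphi\dot{\tilde\chi}$ and $F_3=\dot\varphi\dot{\tilde\chi}$ therefore satisfy
\begin{align*}
\dot F_0&=F_1+F_2, & \dot F_1&=\nu F_1+wF_0+F_3,\\
\dot F_2&=wF_0+F_3-w^\nu\varphi^2, & \dot F_3&=\nu F_3+w\dot F_0-w^\nu\varphi\dot\varphi .
\end{align*}
By Proposition \ref{prop_properties}(iv), each $F_j$ is bounded and decays faster than any power of $w$. For $\re(\sigma)>0$ we may thus define $\mm_j(\sigma):=\int_0^\infty w^{\sigma-1}F_j\dd w$ and integrate by parts without boundary terms. Formula \eqref{KK} gives
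\[
P(\sigma):=\int_0^\infty w^{\sigma+\nu-1}\varphi^2\dd w=\frac{\Gamma(\sigma+3\nu)\Gamma(\sigma+2\nu)^2\Gamma(\sigma+\nu)}{\Gamma(\nu)^2\,\Gamma(2\sigma+4\nu)},
\]
and the four equations turn into
\begin{align*}
-\sigma\mm_0(\sigma)&=\mm_1(\sigma)+\mm_2(\sigma),\\
-(\sigma+\nu)\mm_1(\sigma)&=\mm_0(\sigma+1)+\mm_3(\sigma),\\
-\sigma\mm_2(\sigma)&=\mm_0(\sigma+1)+\mm_3(\sigma)-P(\sigma),\\
(\sigma+\nu)\mm_3(\sigma)&=(\sigma+1)\mm_0(\sigma+1)-\tfrac12(\sigma+\nu)P(\sigma).
\end{align*}
Eliminating $\mm_1$, $\mm_2$ and $\mm_3$, we arrive at
\[
(2\sigma+\nu)(2\sigma+\nu+1)\mm_0(\sigma+1)-\sigma^2(\sigma+\nu)^2\mm_0(\sigma)=\tfrac12(\sigma+\nu)(4\sigma+3\nu)P(\sigma).
\]
In terms of the function
\[
\tilde g(\sigma):=\frac{\Gamma(2\sigma+\nu)}{\Gamma(\sigma)^2\Gamma(\sigma+\nu)^2}\,\mm_0(\sigma),\qquad\re(\sigma)>0,
\]
this says that $\tilde g(\sigma+1)-\tilde g(\sigma)=h(\sigma)$.

It remains to verify that $\tilde g=g$, and here we argue as in \cite[Proposition 2]{KP} and \cite{HK}. By \eqref{g_equation}, the difference $\tilde g-g$ has period one, so it is an analytic function of $\zeta=e^{2\pi\ii\sigma}$ on $\mathbb C\setminus\{0\}$. In the strip $1\le\re(\sigma)\le2$ the function $\mm_0$ is bounded, and Stirling's formula shows that
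\[
\tilde g(\sigma)-g(\sigma)=O\big(|\sigma|^{C}e^{\pi|\im(\sigma)|}\big)=o\big(e^{2\pi|\im(\sigma)|}\big),\qquad |\im(\sigma)|\to\infty .
\]
The singularities at $\zeta=0$ and $\zeta=\infty$ are therefore removable, and $\tilde g-g$ is constant. As $\sigma\downarrow0$ we have $\mm_0(\sigma)=O(1/\sigma)$, whence $\tilde g(\sigma)\to0=g(0)$. So the constant is zero. The substitution $p=\nu^{-2\nu}w^\nu$ shows that the integral in \eqref{Mellin_phi_chi} equals $\nu^{1+2\beta-2\sigma}\mm_0(\sigma)$, which completes the proof.
\end{proof}


\section{Distribution of the FIN diffusion}\label{section_law}

We first recall the form of the resolvent of a one-dimensional diffusion, see \cite[Chapter 4]{IM}. Let $\ee_q$ be an independent exponential time of rate $q$, and write $\ee=\ee_1$. Let $\psi_q$, $M_q$ and $A_q$ be the objects of section \ref{section_SL} with $\rho$ replaced by $q\rho$. In a fixed environment, the law of $Z_{\ee_q}$ for the process started at $x$ is $qG^\rho_q(x,y)\rho(\dd y)$, where the Green function $G_q^\rho$ is symmetric. If an atom of mass $v\ge0$ is added at the origin, then
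\begin{equation}\label{Green}
G_q^{\rho+v\delta_0}(x,0)=\frac{\psi_q(x)}{qv+M_q}.
\end{equation}

We also need the Wright function
\[
W(y):=\sum_{k\ge0}\frac{(-y)^k}{k!\,\Gamma(\nu-\beta k)} .
\]
It is entire, and on $(0,\infty)$ it is the density of a Mittag-Leffler random variable $\Xi$ of index $\beta$. It satisfies (see \cite[Appendix F]{Mainardi})
\begin{align}
\E[\Xi^s]&=\frac{\Gamma(1+s)}{\Gamma(1+\beta s)},\qquad \re(s)>-1,\label{W_Mellin}\\
W(y)&\sim\frac{(\beta y)^{(\alpha-1)/2}}{\sqrt{2\pi\nu}}\exp\big(-\nu\beta^\alpha y^{1+\alpha}\big),\qquad y\to+\infty.\label{W_tail}
\end{align}

We can now state our main result.

\begin{theorem}\label{thm_main}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] The random variable $Z_1$ has the continuous density
\begin{equation}\label{front}
f(x)=\sum_{n\ge1}a_n^2\lambda_n^2\,W(\lambda_n|x|),\qquad x\in\R .
\end{equation}
Equivalently, $Z_1$ is symmetric and $|Z_1|\stackrel{d}{=}\Xi/\lambda_N$, where $N$ is independent of $\Xi$ and $\Prob(N=n)=2a_n^2\lambda_n$.
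\item[(ii)] For $\alpha-1<\re(r)<\alpha$, with $g$ defined by \eqref{def_g},
\begin{equation}\label{depth}
\E[D_1^r]=2\beta\nu^{2\nu r}\,\frac{\Gamma(1-\alpha+r)\,\Gamma(\beta-\nu r)^2\,\Gamma(1-\nu r)^2}{\Gamma(1-\alpha)\,\Gamma(1+\nu r)\,\Gamma(1+\beta-2\nu r)}\,g(\beta-\nu r).
\end{equation}
\item[(iii)] The law of $(Z_1,D_1)$ is symmetric in the first coordinate and is determined by
\begin{equation}\label{joint}
\E\big[|Z_1|^sD_1^r\big]=\frac{2\alpha\,\Gamma(1+s)\,\Gamma(1-\alpha+r)}{\Gamma(1-\alpha)\,\Gamma(1+\beta s+\nu r)}\int_0^\infty p^{\alpha-1-r}\varphi(p)\,H^{-1-s}\varphi(p)\dd p ,
\end{equation}
where $\re(s)\ge0$, $\alpha-1<\re(r)<\alpha$ and $H^{-1-s}\varphi=\sum_n a_n\lambda_n^{-1-s}u_n$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with the law at the time $\ee$. Given $\rho$, the probability that $Z_\ee=x_i$ is $v_iG^\rho_1(0,x_i)$. The Mecke formula for Poisson processes gives
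\[
\Prob(Z_\ee\in\dd x,\,D_\ee\in\dd v)=\E\big[G_1^{\rho+v\delta_x}(0,x)\big]\dd x\;v\Lambda(\dd v).
\]
We shift the environment by $-x$, which does not change the law of $\rho$, and apply \eqref{Green}. The expectation becomes
\[
\E\Big[\frac{\psi(-x)}{v+m^++m^-}\Big]=\int_0^\infty e^{-pv}\,\E\big[\psi(|x|)e^{-pm^+}\big]\,\E\big[e^{-pm^-}\big]\dd p ,
\]
where we used the independence and the symmetry of the two half-lines. By Proposition \ref{prop_average},
\begin{equation}\label{exp_time}
\Prob(Z_\ee\in\dd x,\,D_\ee\in\dd v)=\Big[\int_0^\infty e^{-pv}\varphi(p)\,e^{-|x|H}\varphi(p)\dd p\Big]\dd x\;v\Lambda(\dd v).
\end{equation}
We also note that
\begin{equation}\label{Lambda_Mellin}
\int_0^\infty v^{1+r}e^{-pv}\Lambda(\dd v)=\frac{\alpha\,\Gamma(1-\alpha+r)}{\Gamma(1-\alpha)}\,p^{\alpha-1-r},\qquad\re(r)>\alpha-1 .
\end{equation}

To prove (i), we integrate \eqref{exp_time} in $v$. The function $e^{-|x|H}\varphi$ is bounded and belongs to $\Dom(Q)$, so by \eqref{H2phi} the density of $Z_\ee$ is
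\begin{equation}\label{exp_density}
\alpha\int_0^\infty p^{\alpha-1}\varphi\;e^{-|x|H}\varphi\dd p=Q\big(H\varphi,e^{-|x|H}\varphi\big)=\sum_{n\ge1}a_n^2\lambda_n^2e^{-\lambda_n|x|}.
\end{equation}
In particular $\sum2a_n^2\lambda_n=1$, so that $N$ is well defined, and $|Z_\ee|$ has the law of $\ee/\lambda_N$. On the other hand, $Z_\ee\stackrel{d}{=}\ee^\beta Z_1$ by \eqref{scaling}. For purely imaginary $s$ it follows that
\[
\Gamma(1+\beta s)\,\E\big[|Z_1|^s\big]=\Gamma(1+s)\,\E\big[\lambda_N^{-s}\big].
\]
By \eqref{W_Mellin}, the variables $|Z_1|$ and $\Xi/\lambda_N$ have the same Mellin transform, and hence the same law. The symmetry of $Z_1$, also jointly with $D_1$, follows by reflecting $\rho$. This proves \eqref{front}. The series converges uniformly by Proposition \ref{prop_properties}(ii), since $W$ is bounded on $[0,\infty)$.

To prove (iii), we multiply \eqref{exp_time} by $|x|^sv^r$ and integrate. We use \eqref{Lambda_Mellin} and the identity $\int_0^\infty x^se^{-xH}\varphi\dd x=\Gamma(1+s)H^{-1-s}\varphi$. In the stated range the triple integral converges absolutely by \eqref{sup_bound}. Formula \eqref{joint} follows, because by \eqref{scaling}
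\[
\E\big[|Z_\ee|^sD_\ee^r\big]=\Gamma(1+\beta s+\nu r)\,\E\big[|Z_1|^sD_1^r\big].
\]
For imaginary $s$ and $r$, formula \eqref{joint} gives the characteristic function of $(\ln|Z_1|,\ln D_1)$, so it determines the law.

Finally, (ii) is obtained by setting $s=0$ in \eqref{joint} and applying Theorem \ref{thm_Mellin} with $\sigma=\nu(\alpha-r)=\beta-\nu r$.
\end{proof}

\begin{remark}
If we formally set $\alpha=1$, then $\varphi(p)=e^{-p}$ is a multiple of the ground state of $H$, and $\lambda_1=1$. Only the first term of \eqref{front} survives, and it equals the Gaussian density $e^{-x^2/4}/\sqrt{4\pi}$. This is the correct answer for the homogeneous medium $\rho(\dd x)=\dd x$.
\end{remark}

\begin{remark}
Ben Arous and \v{C}ern\'y \cite{BC} consider a one-parameter family of trap models in which the jump rates also depend on the depth of the target site. They express the subaging function of each model as an integral with respect to the law of the depth at time one \cite[Theorem 1.3]{BC}. Formula \eqref{depth} supplies this law for the whole family.
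\end{remark}


\section{Applications}\label{section_applications}

\subsection{The shape of the diffusion front}

We first compare \eqref{front} with the predictions \eqref{BB_prediction}.

\begin{corollary}\label{cor_front}
As $|x|\to\infty$,
\[
f(x)\sim\frac{a_1^2\lambda_1^2}{\sqrt{2\pi\nu}}\,\big(\beta\lambda_1|x|\big)^{(\alpha-1)/2}\exp\big(-\nu\beta^\alpha\lambda_1^{1+\alpha}|x|^{1+\alpha}\big).
\]
As $x\to0$,
\[
f(x)=\frac{\beta\kappa}{\Gamma(\nu)}-\frac{\alpha\kappa^2}{2\Gamma(\gamma)}\,|x|+o(|x|).
\]
\end{corollary}

\begin{proof}
We have $a_1>0$, since $\varphi$ and $u_1$ are positive. By Proposition \ref{prop_properties}(ii), the terms with $n\ge2$ in \eqref{front} add up to at most $\beta\kappa\sup\{W(y):y\ge\lambda_2|x|\}$. This is $o(W(\lambda_1|x|))$ by \eqref{W_tail}, and the first claim follows.

For the second claim, note that $W(0)=1/\Gamma(\nu)$, $W'(0)=-1/\Gamma(\gamma)$ and $|W(y)-W(0)|\le Cy$ for $y\ge0$. Hence $f(0)=\beta\kappa/\Gamma(\nu)$, and by dominated convergence $(f(x)-f(0))/|x|$ tends to $W'(0)\sum a_n^2\lambda_n^3$. The last sum equals $\alpha\kappa^2/2$.
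\end{proof}

The first two absolute moments can be computed without knowing the eigenvalues.

\begin{corollary}\label{cor_moments}
For $t>0$,
\[
\E|Z_t|=\frac{2\nu^{1-2\nu}\,\Gamma(2\nu)^2\,\Gamma(3\nu)}{\Gamma(\nu)\,\Gamma(4\nu)\,\Gamma(1+\beta)}\;t^\beta,\qquad
\E[Z_t^2]=\frac{4\nu^{3-4\nu}\,\Gamma(\nu)^2\,\Gamma(2\nu)^2}{\Gamma(3\nu)\,\Gamma(1+2\beta)}\,g(\nu)\;t^{2\beta}.
\]
\end{corollary}

\begin{proof}
From \eqref{scaling} and \eqref{exp_density} we obtain
\begin{equation}\label{moments}
\Gamma(1+\beta)\,\E|Z_1|=2\langle\varphi,\varphi\rangle,\qquad \Gamma(1+2\beta)\,\E[Z_1^2]=4\sum_{n\ge1}\frac{a_n^2}{\lambda_n}=4\langle\varphi,\chi\rangle .
\end{equation}
The first inner product is given by \eqref{KK}, and the second by Theorem \ref{thm_Mellin} with $s=1$.
\end{proof}

\subsection{The aging and subaging functions}

We insert the formula $e^{-y}=\frac1{2\pi\ii}\int_{c+\ii\R}\Gamma(r)y^{-r}\dd r$ into \eqref{def_R_Pi} and apply Fubini's theorem. Together with \eqref{depth}, this gives the subaging function.

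\begin{corollary}\label{cor_subaging}
For $\theta>0$ and $0<c<\alpha$,
\[
\Pi(\theta)=\frac{\beta}{\pi\ii}\int_{c+\ii\R}\frac{\Gamma(r)\,\Gamma(1-\alpha+r)\,\Gamma(\beta-\nu r)^2\,\Gamma(1-\nu r)^2}{\Gamma(1-\alpha)\,\Gamma(1+\nu r)\,\Gamma(1+\beta-2\nu r)}\,g(\beta-\nu r)\Big(\frac{\nu^{2\nu}}{\theta}\Big)^{r}\dd r .
\]
\end{corollary}

The aging function $R$ involves the Green function at two values of $q$ in the same environment, and we do not have a closed formula for it. We can, however, find its exact asymptotics at both ends. For the exponents below we refer to \cite{BB,Cerny}; the new part is the value of the constants.

\begin{theorem}\label{thm_aging}
With $\kappa$ given by \eqref{phi_ode} and $\E[Z_1^2]$ by Corollary \ref{cor_moments},
\[
R(\theta)\sim\frac{2\nu\,\Gamma(2\nu)^2}{\Gamma(\nu)\Gamma(3\nu)}\,\theta^{-\beta}\quad(\theta\to\infty),\qquad
1-R(\theta)\sim\frac{\alpha\beta\kappa^2\,\E[Z_1^2]}{\Gamma(2\nu)}\,\theta^{\gamma}\quad(\theta\to0).
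\]
\end{theorem}

\begin{proof}
Let $\ee_a$ and $\ee'_b$ be independent exponential times of rates $a$ and $b$. Let $\xi$ be the ratio of two independent standard exponential variables. By self-similarity,
\[
\Phi(a,b):=\Prob\big(Z_{\ee_a+\ee'_b}=Z_{\ee_a}\big)=\E[R(a\xi/b)].
\]
Given $\rho$, the probability of this event is $\sum_iav_iG^\rho_a(0,x_i)\,bv_iG^\rho_b(x_i,x_i)$. We apply the Mecke formula and \eqref{Green} as in the proof of Theorem \ref{thm_main}, and integrate over the position of the atom. This gives
\begin{equation}\label{Phi}
\Phi(a,b)=\int_0^\infty\E\Big[\frac{avA_a}{av+M_a}\cdot\frac{bv}{bv+M_b}\Big]\Lambda(\dd v).
\end{equation}
Without the second fraction the integral is the total mass of the law of $Z_{\ee_a}$, which is one.

The measure $\rho^{(q)}(B):=q^\nu\rho(q^{-\beta}B)$ has the same law as $\rho$. Denote by $A^{(q)}$ and $M^{(q)}$ the variables $A$ and $M$ computed from $\rho^{(q)}$. Rescaling \eqref{def_psi} shows that $A_q=q^{-\beta}A^{(q)}$ and $M_q=q^\beta M^{(q)}$. Put $\varepsilon_q:=q^{-\nu}M^{(q)}/M$. After a linear change of the variable $v$, formula \eqref{Phi} yields
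\begin{align}
q^\beta\,\Phi(q,1)&=\E\big[A^{(q)}M^{-\alpha}\,r_1(\varepsilon_q)\big], & r_1(\varepsilon)&:=\int_0^\infty\frac{v^2\,\Lambda(\dd v)}{(1+v)(\varepsilon+v)},\label{Phi1}\\
q^\gamma\big(1-\Phi(1,q)\big)&=\E\big[AM^{-1}(M^{(q)})^{1-\alpha}\,r_2(\varepsilon_q)\big], & r_2(\varepsilon)&:=\int_0^\infty\frac{v\,\Lambda(\dd v)}{(1+v)(1+\varepsilon v)}.\label{Phi2}
\end{align}
Both $r_1(\varepsilon)$ and $r_2(\varepsilon)$ increase to $\Gamma(1+\alpha)$ as $\varepsilon\downarrow0$, and $\varepsilon_q\to0$ in probability as $q\to\infty$.

We claim that the pairs $(A,M)$ and $(A^{(q)},M^{(q)})$ become independent as $q\to\infty$. Indeed, a bounded function of $\rho$ is the $L^1$-limit, as $n\to\infty$, of its conditional expectations given the restriction of $\rho$ to $\{1/n<|x|<n\}$. The restrictions of $\rho$ and of $\rho^{(q)}$ to this set are independent once $q^\beta>n^2$, and the claim follows.

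By Proposition \ref{prop_properties}(iii) and H\"older's inequality, the random variables under the expectations in \eqref{Phi1} and \eqref{Phi2} are bounded in $L^{1+\delta}$ for some $\delta>0$. We may therefore pass to the limit, and we obtain
\begin{align*}
\lim_{q\to\infty}q^\beta\,\Phi(q,1)&=\Gamma(1+\alpha)\,\E[A]\,\E[M^{-\alpha}]=2\beta\kappa\,\chi(0),\\
\lim_{q\to\infty}q^\gamma\big(1-\Phi(1,q)\big)&=\Gamma(1+\alpha)\,\E[A/M]\,\E[M^{1-\alpha}]=2\alpha\kappa^2\langle\varphi,\chi\rangle .
\end{align*}
To evaluate the expectations we used $\E[Ae^{-pM}]=2\varphi(p)\chi(p)$ and the identities
\begin{align*}
\Gamma(\alpha)\,\E[M^{-\alpha}]&=\int_0^\infty p^{\alpha-1}\varphi^2\dd p=\frac{\beta\kappa}{\alpha},\\
\Gamma(\alpha)\,\E[M^{1-\alpha}]&=-2\int_0^\infty p^{\alpha-1}\varphi\varphi'\dd p=-2\int_0^\infty\varphi''\varphi'\dd p=\kappa^2 .
\end{align*}

It remains to remove the exponential times. Let $F\ge0$ be bounded and non-increasing, and let $K>0$ and $0<c<1$. Karamata's Tauberian theorem for Stieltjes transforms and the monotone density theorem \cite[Theorems 1.7.4 and 1.7.2]{BGT} give the following implication for the behaviour at infinity:
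\[
\E[F(q\xi)]=\int_0^\infty\frac{qF(\theta)}{(q+\theta)^2}\dd\theta\sim Kq^{-c}
\quad\Longrightarrow\quad
F(\theta)\sim\frac{K\,\theta^{-c}}{\Gamma(1+c)\Gamma(1-c)} .
\]
In a fixed environment the semigroup of $Z$ is self-adjoint in $L^2(\rho)$. By the spectral theorem, the probability of being at an atom at time $\theta$, after starting from that atom, is non-increasing in $\theta$. Hence $R$ is non-increasing.

We apply the implication to $F=R$ with $c=\beta$. Since $\xi\stackrel{d}{=}1/\xi$, we may also apply it to $F(\theta)=1-R(1/\theta)$ with $c=\gamma$. The resulting constants are
\[
\frac{2\beta\kappa\,\chi(0)}{\Gamma(1+\beta)\Gamma(\nu)}\qquad\textnormal{and}\qquad\frac{2\alpha\kappa^2\langle\varphi,\chi\rangle}{\Gamma(2\nu)\Gamma(2\beta)} .
\]
By \eqref{phi_ode}, Proposition \ref{prop_properties}(iv) and \eqref{moments}, they are equal to those in the statement.
\end{proof}


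\end{document}
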